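\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gdef}{G^{\mathrm{def}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\title{Identity components of groups definable in d-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

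\begin{document}

\begin{abstract}
A group definable in a d-minimal expansion of the real field is a Lie group. This was proved by Fornasiero, who left open whether its identity component is definable. We show that it is definable in the real field with a predicate for the powers of two, and more generally in $(\cR,\lambda^{\Z})$ for every o-minimal $\cR$ with field of exponents $\Q$. In these structures the group of components is finitely generated and virtually abelian. In the last section we show that in general the answer is negative: some d-minimal expansion of the real field defines a copy of $\R\times\Z$ whose identity component is not definable.
\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the study of definable groups in tame expansions of the real field, along the lines of \cite{Pillay,Fornasiero,HWX}. We take for granted the basics of o-minimality \cite{vdD98} and of Lie groups. What we need about d-minimal structures is collected in \S\ref{prelim}. ``Definable'' always allows parameters.

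An expansion of the real field is \emph{d-minimal} if every definable subset of $\R$ is the union of an open set and finitely many discrete sets, the number of discrete sets being bounded in each definable family. The basic example which is not o-minimal is $(\R,+,\cdot,2^{\Z})$, studied by van den Dries \cite{vdD85}. We identify $\Z$ with $2^{\Z}$ through $n\mapsto 2^n$, so that this structure contains a copy of $(\Z,+,<)$.

By Pillay's theorem \cite{Pillay}, a group $G$ definable in an o-minimal expansion of the real field is a Lie group, and its identity component $G^0$ is definable. Fornasiero extended the first assertion to d-minimal structures and left the second one open \cite[\S3.3]{Fornasiero}. We want to decide when it holds. The difficulty can already be seen in dimension one.

\begin{example}\label{carry}
Work in a d-minimal expansion of $(\R,+,\cdot,2^{\Z})$. Let $\Gamma$ be a definable abelian group whose underlying set is contained in some $\Z^l$, and let $z\in\Gamma$. Then $G(\Gamma,z)=[0,1)\times\Gamma$ is a definable group under
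\[
(s,g)+(t,h)=\begin{cases}(s+t,\;g+h)&\text{if }s+t<1,\\ (s+t-1,\;g+h+z)&\text{otherwise.}\end{cases}
\]
\end{example}

This is the group $(\R\times\Gamma)/\langle(1,-z)\rangle$, written on a fundamental domain. The device of defining a quotient by an undefinable subgroup in this way is taken from \cite[Example 5.2]{PS}, and for groups spread over two sorts from \cite[\S8]{HPP} and \cite[\S1]{BM}. The set $(0,1)\times\Gamma$ and its translate by $(1/2,0)$ form a definable atlas. So the Lie structure is that of the quotient, and
\[
G(\Gamma,z)^0=[0,1)\times\langle z\rangle .
\]
The group law mentions only $z$, while the identity component involves all the multiples of $z$. By controlling the structure induced on $\Z$ we turn this into a negative answer to Fornasiero's question.

\begin{theorem*}[See \ref{counter}]
There is a d-minimal expansion of the real field in which some definable group $G$ is isomorphic, as a Lie group, to $\R\times\Z$, and $G^0$ is not definable.
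\end{theorem*}

One is then led to ask what happens in $(\R,+,\cdot,2^{\Z})$ itself. There a connected component of a definable \emph{set} need not be definable (see the introduction of \cite{Fujita}), so a positive answer has to use the group law. Recall that an o-minimal expansion $\cR$ of the real field has \emph{field of exponents} $\Q$ if it defines no function $x\mapsto x^r$ on $(0,\infty)$ with $r$ irrational. Examples are the real field and $\R_{\mathrm{an}}$. The main theorem is the following, where $\Z$ is identified with $\lambda^{\Z}$.

\begin{theorem*}[See \ref{main}]
Let $\cR$ be an o-minimal expansion of the real field with field of exponents $\Q$, and let $\lambda>1$. If $G$ is a group interpretable in $(\cR,\lambda^{\Z})$, then $G^0$ is definable, and $G/G^0$ has a subgroup of finite index definably isomorphic to some $\Z^r$.
\end{theorem*}

It follows that every open subgroup of $G$ is definable, that $G$ is compactly generated, and that a definably connected group is connected. As far as we know, the group of components had been studied only for countable $G$. Hieronymi, Walsberg and Xu \cite[\S7]{HWX} showed that such a group is virtually abelian, by a reduction to the work of Onshuus and Vicar\'{\i}a on Presburger arithmetic \cite{OV}. The groups definable in Presburger arithmetic were then determined up to finite index in \cite{Acosta}.

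No single formula can define $G^0$ throughout a definable family of groups:

\begin{example}\label{family}
The groups $G(\Z,N)$, $N\ge1$, form a definable family in $(\R,+,\cdot,2^{\Z})$, but their identity components do not. Indeed $G(\Z,N)^0=[0,1)\times N\Z$, and divisibility is not definable in $(\Z,+,<)$, which is the structure induced on $\Z$.
\end{example}

Accordingly the main theorem fails in saturated elementary extensions (Proposition \ref{nonstandard}), and its proof uses compactness and Haar measure in the standard model. The essential case is that of an abelian group $A$. If $A$ contains arbitrarily long paths of bounded complexity, their limits produce a definable subgroup of $A^0$ of positive dimension, and we divide by it. Otherwise $A$ is within bounded distance of a definable countable set. In that case we show that for every definable sequence $y\colon\N\to A$ there is $q\geq 1$ such that the limit
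\[
h(m)=\lim_{n\to\infty}\big(y(qn+qm)-y(qn)\big)
\]
exists for all $m\in\Z$. It is a definable homomorphism $\Z\to A$. Finitely many such homomorphisms span a cocompact lattice, from which $A^0$ can be recovered.

Here is the plan. In \S\ref{prelim} we state the facts that we use. In \S\ref{paths} we cover an abelian group by paths whose velocities are definable in $\cR$, and we prove the alternative just described. In \S\ref{growth} we show that in the second case the group has polynomial growth for a suitable definable norm, which forces definable sequences to move by bounded steps. In \S\ref{limits} we pass to the limit and obtain the lattice. The main theorem is proved in \S\ref{main-section} and its consequences are drawn in \S\ref{corollaries}. The counterexamples are in \S\ref{general}, which depends only on \S\ref{prelim}.

\section{Definable sets and definable groups}\label{prelim}

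\begin{fact}[{\cite[\S2.3 and \S3.2]{Fornasiero}}]\label{lie}
The following hold in every d-minimal expansion of the real field.
\begin{enumerate}
\item There is definable choice. Hence every interpretable group is definably isomorphic to a definable one.
\item Every definable group $G$ has a unique structure of $C^2$ group with a finite definable atlas. By this we mean finitely many definable embedded $C^2$ submanifolds $C_i$ of Euclidean spaces, of dimension $\dim G$, and definable diffeomorphisms $f_i$ of the $C_i$ onto open sets which cover $G$.
\item Definable subgroups are closed embedded submanifolds and carry the induced structure. Definable surjective homomorphisms are continuous and open.
\end{enumerate}
\end{fact}

Thus $G$ is a second countable Lie group, and its exponential map is $C^1$ in the given charts. We write $G^0$ for the connected component of the identity. A subset of $G$ is \emph{bounded} if its closure is compact.

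Fornasiero states his question for the intersection of all definable clopen subsets of $G$ containing the identity. We denote it by $\Gdef$. It is a subgroup \cite[\S3.3]{Fornasiero}, and it also makes sense in elementary extensions. Clearly $G^0\subseteq\Gdef$, with equality when $G^0$ is definable. The two will also coincide in Theorem \ref{counter}.

\begin{assumption}\label{standing}
Until the end of \S\ref{corollaries}, $\cR$ is an o-minimal expansion of the real field with field of exponents $\Q$, $\lambda>1$, and ``definable'' refers to $\cM=(\cR,\lambda^{\Z})$ unless another structure is named. For $n\in\Z^k$ we put $\lambda^n=(\lambda^{n_1},\dots,\lambda^{n_k})$ and $|n|=\max_i|n_i|$.
\end{assumption}

\begin{fact}\label{sets}
\leavevmode
\begin{enumerate}
\item $\cM$ is d-minimal.
\item Every definable $X\subseteq\R^m$ has the form $\bigcup_{n\in\Z^k}W_{\lambda^n}$, where $(W_t)_{t\in\R^k}$ is an $\cR$-definable family of subsets of $\R^m$.
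\item Every definable subset of $\Z^k$ is definable in $(\Z,+,<)$.
\item Every countable definable group is virtually abelian.
\end{enumerate}
\end{fact}

Part (1) is due to van den Dries \cite{vdD85} for the real field and to Miller \cite[Theorem 3.4.2]{Miller} in general. They prove it by eliminating quantifiers after naming the $\cR$-definable functions and the function which rounds a positive number down to $\lambda^{\Z}$ (see \cite[\S8.6]{Miller}). Replacing each occurrence of the latter by an existentially quantified element of $\lambda^{\Z}$ gives (2). Part (3) is due to Tychonievich \cite{Tychonievich}, see \cite[Fact 7.3]{HWX}. Part (4) is proved in \cite[\S7]{HWX}.

\begin{observation}\label{affine}
\leavevmode
\begin{enumerate}
\item If $F\colon\Z^k\to\Z$ is definable, then $|F(n)|\le C(1+|n|)$ for some $C$.
\item If $F\colon\N^2\to\Z$ is definable, there are $p\ge1$ and a finite set $\Sigma\subseteq\Q$ such that, for all $m,r\in\N$, the function $n\mapsto F(pn+r,m)$ agrees for large $n$ with an affine function whose slope is in $\Sigma$.
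\end{enumerate}
\end{observation}
\begin{proof}
By Fact \ref{sets}(3), $F$ is definable in $(\Z,+,<)$. So it is affine, with rational coefficients, on each piece of a finite partition given by linear inequalities and congruences modulo some $p$ \cite{Cluckers}. This gives (1). For (2), note that when $m$ and $r$ are fixed, the pair $(pn+r,m)$ eventually stays in one piece.
\end{proof}

Given a definable group $G$ of dimension $d$, fix a definable chart $\varphi$ from a neighbourhood of the identity to $\R^d$, which sends the identity to $0$ and whose image contains the closed unit ball. We use it to identify the tangent space at the identity with $\R^d$. For $j\in\N$ let $U_j$ be the preimage of the closed ball of radius $\lambda^{-j}$. The $U_j$ are compact and connected, and they form a definable basis of neighbourhoods of the identity. Hence closures, interiors and limits are definable. Since the interior of $U_0$ generates $G^0$, we have:

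\begin{observation}\label{compact}
Every compact subset of $G^0$ is contained in an open, bounded, definable subset of $G^0$.
\end{observation}

\section{Paths}\label{paths}

In this section $A$ is a definable abelian group of dimension $d$. The map $\exp\colon\R^d\to A^0$ is a covering homomorphism, and $A^0$ is the product of a vector group and a torus.

\begin{definition}
Let $\gamma\colon[a,b]\to A$ be a $C^1$ path. Its \emph{velocity} $v(s)\in\R^d$ is the image of $\gamma'(s)$ under the differential of $x\mapsto x-\gamma(s)$. Its \emph{length} is $\int_a^b|v|$, with $|\cdot|$ the Euclidean norm. Its \emph{increment} is
\[
\gamma(b)-\gamma(a)=\exp\Big(\int_a^b v\Big).
\]
\end{definition}

The group law need not be $\cR$-definable along an $\cR$-definable curve. We can nevertheless arrange that velocities are.

\begin{lemma}\label{cover}
There are a definable map $\sigma\colon\Z^k\to A$ and a definable family $(\gamma_b)_{b\in B}$ of $C^1$ paths $[0,1]\to A$ such that:
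\begin{enumerate}
\item every point of $A$ is $\gamma_b(1)$ for some $b$ with $\gamma_b(0)\in\sigma(\Z^k)$;
\item the velocities $v_b$ all belong to a single $\cR$-definable family of functions.
\end{enumerate}
\end{lemma}
\begin{proof}
Finitely many families, and finitely many maps $\sigma$, can be merged into one. So it suffices to reach the points in the image of one chart $f\colon C\to A$, where $C\subseteq\R^m$. For $p\in C$ let $\Omega(p)\colon\R^m\to\R^d$ be the orthogonal projection onto the tangent space $T_pC$, followed by the differential at $p$ of $q\mapsto f(q)-f(p)$. The matrix-valued function $\Omega$ is definable. If $\eta$ is a $C^1$ path in $C$, then the velocity of $f\circ\eta$ is $\Omega(\eta(s))\,\eta'(s)$.

Apply Fact \ref{sets}(2) to the graph of $\Omega$, and replace by the empty set each $W_t$ which is not the graph of a function. We get an $\cR$-definable family of functions $\Omega_t$ with domains $E_t\subseteq\R^m$, such that the sets $E_{\lambda^n}$ cover $C$ and each $\Omega_{\lambda^n}$ is a restriction of $\Omega$.

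Split $\{(t,p):p\in E_t\}$ into finitely many $C^1$ cells of $\cR$, and treat each cell $E'$ separately. There are $e\ge0$ and an $\cR$-definable family of $C^1$ bijections $g_t\colon(0,1)^e\to E'_t$, indexed by the $t$ with $E'_t\neq\emptyset$. Let $c$ be the centre of the cube $(0,1)^e$, and for $w$ in the cube put
\[
\eta_{t,w}(s)=g_t\big((1-s)c+sw\big).
\]
We take the paths $f\circ\eta_{t,w}$ with $t=\lambda^n$. We put $\sigma(n)=f(g_{\lambda^n}(c))$ when this is defined, and $\sigma(n)=0$ otherwise. Then (1) holds for the points of $f(E'_{\lambda^n})$. The velocities belong to the $\cR$-definable family of functions $s\mapsto\Omega_t(\eta_{t,w}(s))\,\eta_{t,w}'(s)$.
\end{proof}

\begin{definition}
A \emph{net} in $A$ is a definable map $\sigma\colon\Z^k\to A$ such that $A=\sigma(\Z^k)+K$ for some compact $K\subseteq A^0$. Its image is not required to be discrete.
\end{definition}

The next proof adapts the idea of Peterzil and Steinhorn \cite{PS} of obtaining a subgroup from limits of translates of an unbounded curve.

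\begin{proposition}\label{alternative}
Either $A$ has a net, or $A^0$ contains a definable subgroup of positive dimension.
\end{proposition}
\begin{proof}
Take $\sigma$ and $(\gamma_b)$ from Lemma \ref{cover}. If the lengths of the $\gamma_b$ are at most $\ell$, then $\sigma$ is a net, with $K$ the image under $\exp$ of the closed ball of radius $\ell$. So assume that the lengths are unbounded. In particular $d\geq1$.

An \emph{arc} is the restriction of some $\gamma_b$ to a closed subinterval. Given a unit vector $u\in\R^d$ and $\varepsilon>0$, call an arc \emph{$(u,\varepsilon)$-straight} if its velocity satisfies
\begin{equation}\label{straight}
\big|\,v(s)-|v(s)|\,u\,\big|\le\varepsilon\,|v(s)|
\end{equation}
for all $s$ in its domain. If such an arc has length $\ell$, then its increment is
\begin{equation}\label{increment}
\exp(\ell u+w)\quad\text{for some $w$ with }|w|\le\varepsilon\ell .
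\end{equation}

\begin{claim}
There is $u$ such that, for every $\varepsilon>0$, there are arbitrarily long $(u,\varepsilon)$-straight arcs.
\end{claim}

Suppose not. For each $u$ choose $\varepsilon_u>0$ such that the $(u,\varepsilon_u)$-straight arcs have bounded length. Finitely many of the caps $\{u':|u'-u|<\varepsilon_u\}$ cover the unit sphere. For each of these finitely many $u$, consider the set of $s\in[0,1]$ at which $v_b$ satisfies \eqref{straight} with $\varepsilon=\varepsilon_u$. It is closed. By Lemma \ref{cover}(2) and o-minimality, the number of its connected components is bounded independently of $b$. Since these sets cover $[0,1]$, the lengths of the $\gamma_b$ are bounded. This contradiction proves the claim.

Fix such a $u$. Let $L_\varepsilon$ be the closure of the set of increments of $(u,\varepsilon)$-straight arcs, and let $L=\bigcap_{\varepsilon>0}L_\varepsilon$. Then $L$ is a closed definable subset of $A^0$. Its points are the limits of increments of sequences of $(u,\varepsilon_i)$-straight arcs with $\varepsilon_i\to0$. A straight arc can be cut to any smaller length. So by the claim and \eqref{increment},
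\[
\exp(\R_{\ge0}\,u)\subseteq L .
\]
Conversely, by \eqref{increment}, a point of $L$ obtained from arcs of bounded length lies in $\exp(\R_{\ge0}\,u)$. There are now two cases.

Suppose first that $\exp(\R u)$ is unbounded. Then there is a continuous homomorphism $\chi\colon A^0\to\R$ with $\chi(\exp u)=1$. Let $C$ be the norm of the linear form $\chi\circ\exp$. On the increment \eqref{increment}, $\chi$ is at least $(1-C\varepsilon)\ell$. So if $\varepsilon_i\to0$ and the increments converge, the lengths are bounded. Therefore $L=\exp(\R_{\ge0}\,u)$, and $L-L=\exp(\R u)$ is the required definable subgroup.

Suppose now that $\exp(\R u)$ has compact closure $T$. A non-empty closed subsemigroup of a compact group is a subgroup. So $\exp(\R_{\ge0}\,u)$ and $\exp(\R_{\le0}\,u)$ are both dense in $T$, and in particular $T\subseteq L$. We show that $x+T\subseteq L$ for every $x\in L$. If $x$ is obtained from arcs of bounded length, then $x\in T$ and this is clear. Otherwise we may assume that the lengths tend to infinity. Removing from each arc a final piece of length $t$, we see that $x-\exp(tu)\in L$ for all $t\ge0$. Since $L$ is closed, $x+T\subseteq L$. It follows that the definable subgroup $H=\{a\in A:a+L=L\}$ contains $T$, so it has positive dimension. Since $0\in L$, we have $H\subseteq L\subseteq A^0$.
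\end{proof}

\section{Growth}\label{growth}

In this section and the next, $A$ is a definable abelian group with a net $\sigma\colon\Z^k\to A$, and $\mu$ is a Haar measure on $A$. By Observation \ref{compact} there is an open, bounded, definable set $O$ with $A=\sigma(\Z^k)+O$.

\begin{definition}
For an integer $N\ge1$ let $B_N=\bigcup_{|n|\le N}(\sigma(n)+O)$. For $x\in A$ let $\|x\|$ be the least $N\ge1$ with $x\in B_N$.
\end{definition}

The function $\|\cdot\|\colon A\to\Z$ is definable. The sets $B_N$ are open and bounded, and they form an increasing cover of $A$. So a set is bounded if and only if it lies in some $B_N$.

\begin{lemma}\label{balls}
There is an integer $c\ge1$ such that for all $N\ge1$:
\begin{enumerate}
\item $B_N+B_N\subseteq B_{cN}$ and $B_N-B_N\subseteq B_{cN}$;
\item $0<\mu(B_N)\le(2N+1)^k\mu(O)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The least $M$ such that $B_M$ contains the bounded sets $B_N\pm B_N$ is a definable function of $N$. So (1) follows from Observation \ref{affine}(1). Part (2) is clear.
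\end{proof}

The sequence $n\mapsto\lambda^n$ in $(\R,+)$ shows that the following lemma fails for groups without a net.

\begin{lemma}\label{steps}
Let $y\colon\N\to A$ be definable. There is $q\ge1$ such that the sequence $n\mapsto y(qn+q)-y(qn)$ is bounded.
\end{lemma}
\begin{proof}
We are free to replace $y(n)$ by $y(pn)$. So by Observation \ref{affine}(2) we may assume that for each $m$
\[
\|y(n+m)-y(n)\|=\alpha_m n+\beta_m\quad\text{for all large }n,
\]
where the $\alpha_m$ range in a finite set of non-negative rationals. If $\alpha_m=0$ for some $m\ge1$, we take $q=m$. Otherwise there is an integer $a\ge1$ with $a\alpha_m>c$ for all $m\ge1$, and we shall reach a contradiction.

By Observation \ref{affine}(1) there is an integer $C\ge1$ with $\|y(n)\|\le C(1+n)$ for all $n$. Put $D=2Cac$ and $J=D^k$. For large $N$ consider the $J+1$ sets
\[
y(aN+i)+B_N,\qquad 0\le i\le J .
\]
If $0\le i<j\le J$ and $N$ is large, then
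\[
\|y(aN+j)-y(aN+i)\|=\alpha_{j-i}(aN+i)+\beta_{j-i}>cN .
\]
So the sets are pairwise disjoint by Lemma \ref{balls}(1). For large $N$ we also have $\|y(aN+i)\|\le2CaN$ for all $i\le J$, so the sets are contained in $B_{DN}$. Hence
\[
\mu(B_{DN})\ge(D^k+1)\,\mu(B_N)\quad\text{for all large }N .
\]
Iterating, $\mu(B_{D^iN})\ge(D^k+1)^i\mu(B_N)$ for a fixed large $N$ and all $i$. This contradicts Lemma \ref{balls}(2).
\end{proof}

\section{Limits of definable sequences}\label{limits}

\begin{lemma}\label{converge}
Let $z\colon\N\to A$ be definable and bounded. There is $p\ge1$ such that, for each residue class $P$ modulo $p$, there is $a\in A$ with
\[
z(n)=a+\exp(w_n)\quad\text{for all large }n\in P,
\]
where the $w_n\in\R^d$ satisfy $\sum_n|w_n|<\infty$.
\end{lemma}
\begin{proof}
Let $E(n,m)$ be the largest $j\in\{0,\dots,n\}$ such that $z(n)-z(m)\in U_j$, and put $E(n,m)=-1$ if there is none. The function $E$ is definable, and it is bounded in $m$ for each $n$. By Observation \ref{affine}(2) there is $p_0$ such that, for each $n$, the function $m\mapsto E(n,m)$ is eventually constant on each class modulo $p_0$. Let $g(n)$ be its eventual value on the class of $n$. Then $g$ is definable. Choose a multiple $p$ of $p_0$ such that $g$ is eventually affine on each class modulo $p$.

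Fix such a class $P$. Since $z$ is bounded, there is an infinite $P'\subseteq P$ along which $z$ converges, say to $a$. Given $j$, we have $E(n,m)\ge j$ for all sufficiently large $n,m\in P'$. So $g$ is unbounded on $P$, and therefore there is $\varepsilon>0$ with $g(n)\ge\varepsilon n$ for all large $n\in P$.

For such $n$ we have $z(n)-z(m)\in U_{g(n)}$ for all large $m\in P'$. Letting $m$ tend to infinity gives $z(n)-a\in U_{g(n)}$. Since $\exp$ is a $C^1$ diffeomorphism near $0$, we obtain $z(n)-a=\exp(w_n)$ with $|w_n|=O(\lambda^{-\varepsilon n})$.
\end{proof}

\begin{proposition}\label{hom}
Let $y\colon\N\to A$ be definable. There are $q\ge1$ and a definable homomorphism $h\colon\Z\to A$ such that $n\mapsto y(qn)-h(n)$ is bounded on $\N$.
\end{proposition}
\begin{proof}
By Lemma \ref{steps} we may assume that $z(n)=y(n+1)-y(n)$ is bounded. Take $p$ from Lemma \ref{converge}. The difference $y(pn+p)-y(pn)$ is a sum of $p$ values of $z$, one from each residue class. So, after replacing $y(n)$ by $y(pn)$, there are $a\in A$ and $n_0$ such that
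\[
y(n+1)-y(n)=a+\exp(w_n)\quad\text{for }n\ge n_0,\qquad\sum_n|w_n|<\infty .
\]
Let $h(m)=ma$. For every $m\in\Z$ we have $h(m)=\lim_{n\to\infty}(y(n+m)-y(n))$, so $h$ is definable. For $n\ge n_0$,
\[
y(n)-h(n)=y(n_0)-h(n_0)+\exp(w_{n_0}+\dots+w_{n-1}),
\]
and this is bounded.
\end{proof}

\begin{proposition}\label{lattice}
There is a definable injective homomorphism $\theta\colon\Z^r\to A$ whose image $\Lambda$ is discrete and such that $A/\Lambda$ is compact.
\end{proposition}
\begin{proof}
Call a homomorphism $\theta\colon\Z^r\to A$ \emph{proper} if the preimage of every bounded set is finite. A proper homomorphism is injective, and its image is closed and discrete.

If $\theta$ is proper and definable, then $r\le k$. To see this, choose a bounded open neighbourhood $V$ of $0$ such that the sets $\theta(x)+V$, $x\in\Z^r$, are pairwise disjoint. By Observation \ref{affine}(1) and Lemma \ref{balls}(1), there is an integer $C$ such that, for all $N\geq 1$, the sets with $|x|\le N$ lie in $B_{CN}$. Hence $(2N+1)^r\mu(V)\le(2CN+1)^k\mu(O)$ for all $N$, which gives $r\le k$.

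So we can take a proper definable $\theta$ with $r$ maximal (possibly $r=0$). Let $\Lambda$ be its image, and suppose that $A/\Lambda$ is not compact. By definable choice there is a definable sequence $y$ with $y(n)\notin\Lambda+B_n$ for all $n\ge1$. Its image in $A/\Lambda$ eventually leaves every compact set. Take $h$ from Proposition \ref{hom}. Then the image of $h(m)$ in $A/\Lambda$ also leaves every compact set as $m\to+\infty$, and by symmetry as $m\to-\infty$. Thus if $\theta(x)+h(m)$ is confined to a bounded set, there are finitely many possibilities for $m$, and then for $x$. So $(x,m)\mapsto\theta(x)+h(m)$ is a proper definable homomorphism on $\Z^{r+1}$, contrary to the choice of $r$.
\end{proof}

\section{Main theorem}\label{main-section}

We begin with abelian groups, no longer assuming that there is a net.

\begin{proposition}\label{abelian}
If $A$ is a definable abelian group, then $A^0$ is definable.
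\end{proposition}
\begin{proof}
We use induction on $\dim A$. Suppose that $A^0$ contains a definable subgroup $H$ of positive dimension. By Fact \ref{lie}, the definable group $A/H$ carries the quotient topology. It has smaller dimension, so $(A/H)^0=A^0/H$ is definable. Its preimage in $A$ is $A^0$.

Otherwise $A$ has a net by Proposition \ref{alternative}. Take $\theta$ and $\Lambda$ from Proposition \ref{lattice}, and a compact set $K$ with $A=\Lambda+K$. The set $K$ meets only finitely many cosets of $A^0$. From each of them which meets $\Lambda$, choose an element $\xi_i\in\Lambda$. Let
\[
K_0=\bigcup_i\big((K-\xi_i)\cap A^0\big),
\]
a compact subset of $A^0$. Let $x\in A^0$, and write $x=\xi+\kappa$ with $\xi\in\Lambda$ and $\kappa\in K$. The coset of $\kappa$ contains $-\xi$, so it contains some $\xi_i$. Then $x=(\xi+\xi_i)+(\kappa-\xi_i)$ lies in $(\Lambda\cap A^0)+K_0$.

By Observation \ref{compact} there is a definable set $X$ with $K_0\subseteq X\subseteq A^0$, and so
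\[
A^0=(\Lambda\cap A^0)+X .
\]
Finally, $\Lambda\cap A^0$ is the image under $\theta$ of a subgroup of $\Z^r$. Every subgroup of $\Z^r$ is the image of an integer matrix, so it is definable.
\end{proof}

\begin{theorem}\label{main}
Let $\cR$ be an o-minimal expansion of the real field with field of exponents $\Q$, and let $\lambda>1$. If $G$ is a group interpretable in $(\cR,\lambda^{\Z})$, then $G^0$ is definable, and $G/G^0$ has a subgroup of finite index definably isomorphic to some $\Z^r$.
\end{theorem}
\begin{proof}
By Fact \ref{lie}(1) we may assume that $G$ is definable. By the Malcev--Iwasawa theorem \cite[Theorem 6]{Iwasawa}, the connected Lie group $G^0$ can be written as a product $KR_1\cdots R_m$, where $K$ is a compact subgroup and the $R_i$ are one-parameter subgroups.

Choose $a_i,b_i\in R_i$ generating a dense subgroup of $R_i$. Centralizers are closed, so the centralizer of $R_i$ in $G$ is the centralizer of $\{a_i,b_i\}$, and it is definable. Its centre $A_i$ is a definable abelian group containing $R_i$. Hence $R_i\subseteq A_i^0\subseteq G^0$, and $A_i^0$ is definable by Proposition \ref{abelian}. Take a definable set $X$ with $K\subseteq X\subseteq G^0$. Then
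\[
G^0=X\cdot A_1^0\cdots A_m^0,
\]
so $G^0$ is definable.

The group $\Gamma=G/G^0$ is therefore definable, and it is countable and discrete. By Fact \ref{sets}(4) it has an abelian subgroup $S$ of finite index. The centralizers in $\Gamma$ of the finite subsets of $S$ all contain $S$, so there is a smallest one, and it is the centralizer of $S$. Its centre $A$ is a definable abelian subgroup containing $S$. Since $A$ is discrete, it has a net by Proposition \ref{alternative}. Proposition \ref{lattice} then gives a definable injective homomorphism $\Z^r\to A$ whose cokernel is compact, that is, finite.
\end{proof}

\section{Corollaries}\label{corollaries}

\begin{corollary}\label{consequences}
Let $G$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Every open subgroup of $G$ is definable.
\item $G$ is compactly generated.
\item The following are equivalent: $G$ is connected; $G$ is definably connected; $G$ has no proper definable subgroup of finite index.
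\item If $G$ is abelian, then $G$ is connected if and only if it is divisible.
\item If $H$ is a definable subgroup, the connected components of the homogeneous space $G/H$ form a definable family.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) An open subgroup is the preimage of a subgroup of $G/G^0$. The latter is a finite union of cosets of a subgroup of the definable copy of $\Z^r$, so it is definable.

(2) The group $G/G^0$ is finitely generated, and $G^0$ is generated by $U_0$.

(3) A definable subgroup of finite index is clopen, so each condition implies the next. If $G\ne G^0$, then $G/G^0$ is non-trivial and residually finite. So $G$ has a proper open subgroup of finite index, which is definable by (1).

(4) A connected abelian Lie group is divisible, and a finitely generated divisible abelian group is trivial.

(5) The components are the images of the cosets $gG^0$, for $g\in G$.
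\end{proof}

\section{General d-minimal case}\label{general}

In this section $\cM=(\R,+,\cdot,2^{\Z})$. Given an expansion $\cN$ of $(\Z,+,<)$, let $\cM_{\cN}$ be the expansion of $\cM$ by the relations of $\cN$, transported to $2^{\Z}$. We need to know that the field creates no further structure on $\Z$. The next two lemmas are essentially known (compare \cite{Tychonievich} for the induced structure and \cite{FM,Miller} for d-minimality). We prove them in the form that we use.

\begin{definition}
A set $X\subseteq\R^m\times\Z^l$ is \emph{$\cN$-coded} if
\[
X=\{(x,n):(\tau(x),n)\in Y\}
\]
for some $\cM$-definable map $\tau\colon\R^m\to\Z^e$ and some $\cN$-definable $Y\subseteq\Z^e\times\Z^l$. When $\cN=(\Z,+,<)$ we just say \emph{coded}.
\end{definition}

The $\cN$-coded sets are closed under Boolean operations, as one sees by concatenating the maps $\tau$. They are also closed under projection along a $\Z$-coordinate.

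\begin{lemma}\label{coded}
Every $\cM$-definable subset of $\R^m\times\Z^l$ is coded.
\end{lemma}
\begin{proof}
By Fact \ref{sets}(2) and quantifier elimination for the real field, it suffices to treat a condition
\[
c_1(x)2^{\alpha_1\cdot n}+\dots+c_r(x)2^{\alpha_r\cdot n}>0,
\]
where the $c_i$ are $\cM$-definable real functions and $\alpha_i\in\N^l$. We use induction on $r$. The signs of the $c_i(x)$ can be recorded in $\tau(x)$, which settles the case $r=1$. Where some $c_i(x)$ vanishes, the induction hypothesis applies. Elsewhere we also record the integers $e_i(x)=\lfloor\log_2|c_i(x)|\rfloor$, and we put $m_i=e_i(x)+\alpha_i\cdot n$. The absolute value of the $i$-th term lies in $[2^{m_i},2^{m_i+1})$.

If some $m_i$ exceeds all the others by more than $r$, then the sum has the sign of $c_i(x)$. If not, then $m_i-m_j=s$ for some $i\ne j$ and some $s$ with $|s|\le r$. In that case the $i$-th and $j$-th terms add up to
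\[
\big(c_j(x)+c_i(x)2^{e_j(x)-e_i(x)+s}\big)\,2^{\alpha_j\cdot n},
\]
and the induction hypothesis applies. There are finitely many cases, and each is described by a coded set.
\end{proof}

\begin{lemma}\label{induced}
Every $\cM_{\cN}$-definable subset of $\R^m\times\Z^l$ is $\cN$-coded. Consequently:
\begin{enumerate}
\item every $\cM_{\cN}$-definable subset of $\Z^l$ is definable in $\cN$;
\item $\cM_{\cN}$ is d-minimal.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\cN$-coded sets include the relations of $\cN$ and, by Lemma \ref{coded}, the $\cM$-definable sets. So we only have to check closure under projection along a real coordinate. The condition $\exists y\in\R\ (\tau(x,y),n)\in Y$ is equivalent to
\[
\exists w\in\Z^e\ \big(w\in\tau(\{x\}\times\R)\ \wedge\ (w,n)\in Y\big).
\]
The first conjunct is $\cM$-definable, hence coded. This proves the first assertion, and (1) is the case $m=0$.

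For (2), a definable family of subsets of $\R$ has the form $X_a=\{x:\tau(a,x)\in Y\}$. Let $D_a$ be the set of points at which $\tau(a,\cdot)$ is not locally constant. The $D_a$ form an $\cM$-definable family. On any open interval some fibre of $\tau(a,\cdot)$ is uncountable, so it has interior by the d-minimality of $\cM$. Hence $D_a$ has empty interior, and it is a union of boundedly many discrete sets. The same is then true of $X_a\cap D_a$, while $X_a\setminus D_a$ is open.
\end{proof}

We now put on $\Z$ a second copy of the group of integers, in such a way that the isomorphism between the two copies is not definable. Let $\iota\colon\Z\to\Z$ keep the sign and read binary digits as ternary digits:
\[
\iota\Big(\pm\sum_i\epsilon_i2^i\Big)=\pm\sum_i\epsilon_i3^i\qquad(\epsilon_i\in\{0,1\}).
\]
Let $\Delta=\iota(\Z)$, and let $\oplus$ be the operation on $\Delta$ given by $\iota(a)\oplus\iota(b)=\iota(a+b)$. From now on $\cN$ is the expansion of $(\Z,+,<)$ by the graph of $\oplus$. Presentations of $\Z^2$ by finite automata in which cyclic subgroups cannot be recognized were studied by Nies and Semukhin \cite{NS}. The following simple instance is enough for us.

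\begin{lemma}\label{diagonal}
The graph of $\iota$ is not definable in $\cN$.
\end{lemma}
\begin{proof}
Write integers by their sign and their ternary digits, least significant first. Call a relation \emph{automatic} if it is recognized by a finite automaton which reads the arguments in parallel. The order and the graph of $+$ are automatic. So is the graph of $\oplus$, which asks that all digits be $0$ or $1$ and that they add up correctly in base two. Singletons are automatic, and automatic relations are closed under Boolean operations and projections \cite{KN}. So every relation definable in $\cN$ is automatic.

For a function with automatic graph, the number of digits of the value exceeds that of the argument by at most a constant. Otherwise we could pump the part of the value which is read after the argument has ended, and get two values for one argument. But $\iota(2^j)=3^j$ has $j+1$ ternary digits, and $2^j$ has at most $j\log_32+1$.
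\end{proof}

\begin{theorem}\label{counter}
The structure $\cM_{\cN}$ is d-minimal, and it defines a group $G$ which is isomorphic, as a Lie group, to $\R\times\Z$, and such that $G^0=\Gdef$ is not definable. In particular $G$ has no smallest definable open subgroup.
\end{theorem}
\begin{proof}
D-minimality is Lemma \ref{induced}(2). Let $\Gamma=(\Z,+)\times(\Delta,\oplus)$ and $z=(1,1)$, and let $G=G(\Gamma,z)$ be the group of Example \ref{carry}. We have $\Gamma\cong\Z^2$ and $\Gamma/\langle z\rangle\cong\Z$, so $G\cong\R\times\Z$. The set $G^0=[0,1)\times\langle z\rangle$ meets $\{0\}\times\Gamma$ in $\{0\}\times\langle z\rangle$, and $\langle z\rangle$ is the graph of $\iota$. By Lemmas \ref{induced}(1) and \ref{diagonal}, $G^0$ is not definable.

For $k\ge1$ the subgroup $\langle z\rangle+k\Gamma$ is a finite union of cosets of $k\Gamma$, so it is definable. Hence $[0,1)\times(\langle z\rangle+k\Gamma)$ is a definable open subgroup of $G$. The intersection of these subgroups is $G^0$, because $\Gamma/\langle z\rangle\cong\Z$. So $\Gdef=G^0$, and a smallest definable open subgroup would have to be $G^0$.
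\end{proof}

If we leave the real line, there is no need to enlarge the language.

\begin{proposition}\label{nonstandard}
In every $\aleph_1$-saturated elementary extension of $\cM$ there is a definable one-dimensional abelian group $G$ such that $\Gdef$ is not definable.
\end{proposition}
\begin{proof}
Let $\Z^*$ be the extension of $\Z$. Choose a non-zero $N\in\Z^*$ divisible by every standard $k\ge1$, and let $G=G(\Z^*,N)$. Each $[0,1)\times k\Z^*$ is a definable clopen subgroup. The definable path which sends $t\in[0,1)$ to $(t,0)$ and $1$ to $(0,N)$ is continuous, so $(0,N)\in\Gdef$. If $\Gdef$ were definable, then $H=\{n:(0,n)\in\Gdef\}$ would be a non-zero definable subgroup of $\Z^*$ contained in every $k\Z^*$.

By Lemma \ref{coded}, $H$ is a member of the extension of a family of subsets of $\Z$ definable in $(\Z,+,<)$. The sets of such a family have a common eventual period $p\ge1$. So every non-zero subgroup of $\Z$ in the family contains $p$. This is a first-order statement, hence $p\in H$. But $p\notin2p\Z^*$.
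\end{proof}

We close with a word on related work. Fujita \cite{Fujita} shows that the connected components of definable sets can be added to a d-minimal expansion of the real field without destroying d-minimality. So $G^0$ is always definable in some larger d-minimal structure. Theorem \ref{counter} shows that the enlargement can be necessary even for a one-dimensional abelian group, and Theorem \ref{main} shows that it is never necessary in $(\cR,\lambda^{\Z})$. We do not know a characterization of the d-minimal expansions of the real field in which all identity components are definable.

\end{document}
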